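# Constant-Factor Pure Equilibria in the Multidimensional Hotelling–Downs Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure equilibria of spatial competition often fail to exist in two or more dimensions. We prove that they always exist up to a factor depending only on the dimension. For every voter distribution on $\mathbb R^d$ and every number of candidates, there is a profile in which no candidate can multiply her vote share by more than $48d+3$. In fixed dimension, and for any norm, a constant-factor equilibrium can be computed in polynomial time. For $m$ candidates and arbitrary preferences over finitely many positions, including Voronoi games on graphs, we obtain a factor polylogarithmic in $m$. No constant below 2 is possible, even on the line.

## 1. The problem and the results

Voters are distributed according to a Borel probability measure $\mu$ on $\mathbb R^d$. Each of $m\ge2$ candidates chooses a point, and several may choose the same point. Each voter splits her vote equally among the nearest candidates. Let $u_i(X)$ be the vote share of candidate $i$ in the profile $X$. We call $X$ an **$\alpha$-equilibrium** if
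$$u_i(c,X_{-i})\le \alpha\,u_i(X)\qquad\text{for every candidate } i \text{ and position } c .$$

Exact equilibria are fragile. In the plane, two candidates have one only under strong symmetry conditions [Pl]. Three firms have none under broad conditions [Sh]. Eaton and Lipsey [EL] conjectured that the uniform disc has none for any $m>2$. This leaves a basic quantitative question.

> Does every game in $\mathbb R^d$ have an $\alpha$-equilibrium with $\alpha$ independent of $\mu$ and $m$?

### Previous results

To my knowledge the question was open for every $d\ge2$. The only general bound I know is the trivial $\alpha=m$, obtained by placing everyone at one point. The closest results are the following.

* Fournier [Fo] obtains $(1+\varepsilon)$-equilibria on one-dimensional networks. He needs a positive Lipschitz density, and $m$ must exceed a bound depending on the instance. He also notes that additive guarantees become weak for large $m$, because payoffs are small.
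* Bhaskar and Pyne [BP2] study additive error on the line, with distinct positions. They achieve $1/(m+1)$ and prove a lower bound of $1/(m+3)$.
* Frongillo, Hsu, Monroe and Thilagar [FHMT], extending [NS], obtain exact equilibria in general spaces. They require finitely many ideal points, each of mass at least $2/m$, and describe removing finiteness as challenging.
* One can choose $k$ positions so that an outsider attracts only an $O(1/k)$ fraction of the voters. This is known geometrically [BDMS, BW] and for arbitrary rankings [JMW]. However, some chosen positions may receive almost no votes. A two-sided condition is studied in [SNL], with a relaxed notion of support.
* On the line, Greenberg and Weber [GW] prove that for any quota there is a set of parties in which each party reaches the quota and no entrant can. This fails in the plane: take three non-collinear voters of equal weight and quota $0.6$.

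### New results

We answer the question affirmatively, with no assumption on $\mu$ or $m$.

**Theorem 1.** For every $\mu$ on Euclidean $\mathbb R^d$ and every $m$, there is a profile in which each candidate receives at least $1/(2m)$ and no deviation gains more than $(24d+1)/m$. In particular, it is a $(48d+3)$-equilibrium. The same holds if voters and candidates are confined to a closed convex set.

**Theorem 2.** Fix $d$ and any norm on $\mathbb R^d$. There is a constant $\alpha$ with the following property. Given $n$ weighted voter locations and $m$, an $\alpha$-equilibrium can be computed with $\operatorname{poly}(n,m,\log(\Delta/\delta))$ arithmetic operations and norm evaluations. Here $\Delta$ and $\delta$ are the largest and smallest distances between voter locations.

**Theorem 3.** Let finitely many weighted voters have arbitrary weak orders over a finite set of positions. Each voter splits her vote equally among her most preferred candidates. Then an $O(\log^4m)$-equilibrium exists. If preferences are strict, an $O(\log^2m)$-equilibrium exists.

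Theorem 3 covers the Voronoi games of Dürr and Thang [DT] on every graph.

**Theorem 4.** For every $\alpha<2$ and every sufficiently large $m$, some distribution on the line has no $\alpha$-equilibrium.

### The idea

Bhaskar and Pyne [BP1, Proposition 1] characterize equilibria on the line by two conditions. One is local optimality. The other is a single threshold inequality: *the poorest incumbent earns at least as much as the best entrant*. Their dynamic program carries these two quantities as parameters and builds the profile by sweeping along the line. A related threshold device appears in [JL].

We use this threshold inequality to prove existence. Its approximate form suffices on its own, in any space. We then fix the threshold and build a profile around it. The sweep is replaced by a facility-location problem. Optimality under deletions protects the incumbents, and optimality under insertions limits the entrants.

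## 2. The threshold certificate

Let $e(X)$ be the supremum, over positions $c$, of the vote share of an additional candidate who enters at $c$.

**Lemma 5.** In all the models above, $u_i(c,X_{-i})\le u_i(X)+e(X)$. Hence, if all payoffs are at least $p>0$, then $X$ is a $(1+e(X)/p)$-equilibrium.

*Proof.* Fix a voter, and let $B$ be the set of her most preferred candidates in $X$. We show that the deviator's share of this voter is at most her old share plus the share of an entrant at $c$.

* If $i\notin B$, the deviator's share equals the entrant's share.
* If $B=\{i\}$, the old share is 1.
* Suppose $i\in B$ and $|B|\ge2$. If the voter strictly prefers $c$ to the members of $B$, the entrant's share is 1. Otherwise the deviator's share is at most the old share $1/|B|$.

Integrating over voters gives the claim. ∎

Write $D(v,S)$ for the distance from $v$ to a set $S$, with $D(v,\emptyset)=\infty$. For a finite set $S$, a point $s\in S$ and any point $c$, put
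$$w_s=\mu\{v:\|v-s\|<D(v,S\setminus\{s\})\},\qquad W(c)=\{v\notin S:\|v-c\|\le D(v,S)\}.$$
A finite nonempty set $S$ is a **$(q,K)$-quota set** if

* **(Q1)** $w_s\ge q$ for every $s\in S$, and
* **(Q2)** $\mu(W(c))\le Kq$ for every $c\in\mathbb R^d$.

Both conditions resolve ties against the incumbents.

**Lemma 6.** In any norm, a $(1/m,K)$-quota set yields a profile $X$ of exactly $m$ candidates with all payoffs at least $1/(2m)$ and with $e(X)\le (K+1)/m$. For finitely many voters, such a profile can be found in polynomial time if $1/(2m)$ is replaced by $1/(4m)$.

*Proof.* Put $\ell_s=\lfloor mw_s\rfloor$. Then $\ell_s\ge1$ and $\sum_s\ell_s\le m$. Consider the profiles that place $n_s\ge\ell_s$ candidates at each $s\in S$, with $\sum_s n_s=m$.

In any such profile, an entrant at $c$ receives at most $K/m$ from voters outside $S$. She can receive votes from a point of $S$ only if that point is $c$. In that case she receives at most $w_c/(n_c+1)\le1/m$ from it. Thus $e(X)\le(K+1)/m$.

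Let $N_v$ be the number of candidates nearest to $v$, and let $H_k=1+\dots+1/k$. Choose the profile that maximizes Rosenthal's potential [Ro], namely $\int H_{N_v}\,d\mu(v)$.

Suppose a candidate at $s$ receives less than $1/(2m)$. Then $n_s>\ell_s$, since $w_s/\ell_s\ge1/m$. Move her to the position of a candidate with payoff at least $1/m$. Every point of $S$ stays occupied, and each $N_v$ rises by at most one. So she now receives at least $1/(2m)$. The potential rises by exactly her gain, a contradiction.

For the algorithm, make this move whenever a payoff is below $1/(4m)$. Each move raises the potential by at least $1/(4m)$, so there are at most $4mH_m$ moves. ∎

## 3. Proof of Theorem 1

By Lemmas 5 and 6, it suffices to prove the following approximate multidimensional version of the Greenberg–Weber theorem.

**Theorem 7.** For every $\mu$ on Euclidean $\mathbb R^d$ and every $q\in(0,1)$, there is a $(q,24d)$-quota set.

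*Proof.* Using closed balls, define
$$r(x)=\min\{\rho\ge0:\mu(B(x,\rho))\ge q\}.$$
The function $r$ is finite and 1-Lipschitz. The open ball of radius $r(x)$ about $x$ has mass at most $q$. Radii of this kind are familiar in facility location [MP]; here we use them as opening costs. For finite nonempty $S$, let
$$\Psi(S)=\int\bigl(D(v,S)-\|v\|\bigr)\,d\mu(v)+2q\sum_{s\in S}r(s).$$
The term $\|v\|$ serves only to make the integrand bounded.

**Step 1: if $w_s<q$, then deleting $s$ strictly lowers $\Psi$.**

Since $w_s<1$, we have $|S|\ge2$. Let $a=D(s,S\setminus\{s\})>0$. If $a>2r(s)$, every point of $B(s,r(s))$ is strictly nearest to $s$, which gives $w_s\ge q$. Hence $0<a\le2r(s)$.

Deleting $s$ affects only the voters counted by $w_s$, and it raises their distances by at most $a$. The integral therefore rises by at most $w_sa$. This is less than the saving $2q\,r(s)$.

**Step 2: $\Psi$ has a minimizer.**

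By Step 1 we may restrict attention to sets satisfying (Q1). These have at most $1/q$ points.

Choose $R_0$ with $\mu\{\|v\|>R_0\}<q$. Then $r(x)\ge\|x\|-R_0$. With $M=\max_{s\in S}\|s\|$, we get
$$\Psi(S)\ge-\int\min(\|v\|,M)\,d\mu+2q(M-R_0).$$
The integral is $o(M)$ by dominated convergence. A minimizing sequence is therefore bounded.

Pass to a subsequence of constant size whose points converge. The integral in $\Psi$ and the function $r$ are continuous. Merging points in the limit cannot raise the opening cost. So the limit set is a minimizer.

Fix a minimizer $S$. It satisfies (Q1) by Step 1. Comparing $S$ with $S\cup\{x\}$ gives
$$\int\bigl(D(v,S)-\|v-x\|\bigr)_+\,d\mu(v)\le2q\,r(x)\qquad\text{for all }x. \tag{1}$$

**Step 3: an entrant attracts few distant voters.**

An entrant may win voters by arbitrarily small margins, so (1) does not bound her share directly. We perturb her position to create large margins.

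Fix $c$ and $\rho>0$ with $\rho\ge r(c)$. Let
$$W_\rho=\{v:\rho\le\|v-c\|\le D(v,S)\}.$$
We claim that $\mu(W_\rho)\le23dq$.

Let $\theta$ be uniform on the unit sphere, and put $t=\mathbb E|\theta_1|$. For a standard Gaussian vector $g$,
$$\sqrt{2/\pi}=\mathbb E|g_1|=t\,\mathbb E\|g\|\le t\sqrt d .$$
Thus $1/t\le\sqrt{\pi d/2}$.

Set $x=c+t\rho\theta$. For $v\in W_\rho$, write $R=\|v-c\|$ and $\xi=\langle\theta,(v-c)/R\rangle$. Using $\sqrt{R^2+b}\le R+b/(2R)$ and $R\ge\rho$,
$$\|v-x\|=\sqrt{R^2-2Rt\rho\xi+t^2\rho^2}\le R-t\rho\,(\xi-t/2).$$
Now $D(v,S)\ge R$, and $\xi$ is symmetric with $\mathbb E|\xi|=t$. Therefore
$$\mathbb E\bigl(D(v,S)-\|v-x\|\bigr)_+\ge t\rho\,\mathbb E(\xi-t/2)_+=\frac{t\rho}{2}\,\mathbb E(|\xi|-t/2)_+\ge\frac{t^2\rho}{4}.$$

Also $r(x)\le r(c)+t\rho\le(1+t)\rho$. Taking expectations in (1) gives
$$\mu(W_\rho)\le8q\Bigl(\frac1{t^2}+\frac1t\Bigr)\le8q\Bigl(\frac{\pi d}2+\sqrt{\frac{\pi d}2}\Bigr)\le23dq .$$

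**Step 4: (Q2) holds.**

If $r(c)>0$, take $\rho=r(c)$. The voters at distance less than $\rho$ from $c$ have mass at most $q$. Hence $\mu(W(c))\le q+23dq\le24dq$.

If $r(c)=0$, then $\mu(\{c\})\ge q$, and (1) with $x=c$ forces $c\in S$. So $c\notin W(c)$. Letting $\rho\downarrow0$ in Step 3 gives $\mu(W(c))\le23dq$. ∎

For a closed convex set $C$ supporting $\mu$, minimize $\Psi$ over subsets of $C$. Projecting a point onto $C$ does not increase its distance to any voter, and so does not increase $r$. Thus (1) still holds for all $x\in\mathbb R^d$, and the rest of the proof is unchanged. This completes the proof of Theorem 1.

## 4. Proof of Theorem 2

We avoid minimizing $\Psi$ by sweeping over length scales, from large to small. The scales are separated so that later points cannot take away the quota of an earlier point.

Let $q=1/m$, and define $r$ as above in the given norm. Assume there are at least two voter locations, since otherwise the problem is trivial. By Lemmas 5 and 6, it suffices to compute a $(q,K)$-quota set with $K$ depending only on $d$ and the norm.

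### The algorithm

**Anchors.** As in [MP], scan the voter locations in nondecreasing order of $r$. Add $v$ to an initially empty set $S_0$ if $D(v,S_0)>8r(v)$. Call the points of $S_0$ anchors, and put $h(x)=D(x,S_0)$. Then
$$\|s-s'\|>8\max(r(s),r(s'))\ \text{ for distinct anchors},\qquad h(x)\le17r(x)\ \text{ for all }x. \tag{2}$$
For the second statement, take a voter $v$ within $r(x)$ of $x$. Then $h(v)\le8r(v)\le16r(x)$. Note also that every location of mass at least $q$ is an anchor.

**Sites.** Fix a grid $\Gamma=\lambda\mathbb Z^d$ such that every point is within $1/4$ of $\Gamma$. Let $N$ bound the number of points of $\Gamma$ in a ball of radius 2.

The *scales* are $8^j\delta/2$ for $j=0,1,\dots$, up to the first one that is at least $200\Delta$. A *site of scale $\rho$* is a point $x\in\rho\Gamma$ such that $h(x)\le2\rho$ and $\|x-s\|>2r(s)$ for every anchor $s$. There are at most $N|S_0|$ sites per scale.

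**The sweep.** Process the scales in decreasing order. At scale $\rho$, let $S'$ consist of the anchors and all previously selected sites. For a set $Y$ of sites of scale $\rho$, define
$$b(v)=\min\{D(v,S'),\,h(v)-\rho/4\},\qquad F(Y)=\int\min\{b(v),D(v,Y)\}\,d\mu .$$
Start with $Y=\emptyset$ and apply the following moves as long as possible:

* add a site if this lowers $F$ by at least $4q\rho$;
* delete a site if this raises $F$ by less than $2q\rho$.

Select the final $Y$. The output $S$ consists of the anchors and all selected sites.

Every site $x$ of scale $\rho$ satisfies
$$\|v-x\|\ge h(v)-2\rho\ge b(v)-2\rho. \tag{3}$$
Hence $F(Y)\ge F(\emptyset)-2\rho$. Each move lowers $F(Y)+3q\rho|Y|$ by at least $q\rho$. So there are at most $2m$ moves per scale, which gives the stated running time.

### Proof of (Q1)

For an anchor $s$, every other point of $S$ is at distance more than $2r(s)$. So $s$ strictly wins all of $B(s,r(s))$.

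Now let $x$ be selected at scale $\rho$. Its deletion from $Y$ would raise $F$ by at least $2q\rho$. By (3), the integrand rises by at most $2\rho$. Hence voters of total mass at least $q$ satisfy
$$\|v-x\|<\min\{b(v),D(v,Y\setminus\{x\})\}.$$
These voters strictly prefer $x$ to every other point chosen so far. Any later site $z$ has $h(z)\le\rho/4$, so $\|v-z\|\ge h(v)-\rho/4\ge b(v)$. They therefore strictly prefer $x$ to later sites too.

### Proof of (Q2)

Suppose $W(c)$ contains a voter $v$. Then $\|v-c\|\le h(v)\le\Delta$, so $r(c)\le2\Delta$. Let $\rho$ be the smallest scale that is at least $100r(c)$. We split the voters of $W(c)$ by their distance from $c$.

*Voters at distance less than $\rho$.* If $\rho=\delta/2$, they occupy at most one location. It is not an anchor, so its mass is less than $q$.

Otherwise $\rho<800r(c)$. The voters at distance less than $r(c)$ have mass at most $q$. Each remaining voter satisfies $17r(v)\ge h(v)\ge\|v-c\|\ge r(c)$. So the ball of radius $r(c)/18$ about her has mass less than $q$. By the standard volume bound, $2^{O(d)}$ such balls cover these voters. Their total mass is at most $2^{O(d)}q$.

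*Voters at distance at least $\rho$.* Assign to each such $v$ a point $x\in\rho\Gamma$ within $\rho/4$ of $c+\rho(v-c)/\|v-c\|$. Then
$$\|x-c\|\le5\rho/4,\qquad \|v-x\|\le\|v-c\|-3\rho/4\le D(v,S)-3\rho/4. \tag{4}$$

We check that $x$ is a site. Let $s'$ be the anchor nearest to $c$. By (2), $\|c-s'\|\le0.17\rho$. Hence $r(s')\le0.18\rho$ and $\|x-s'\|\le1.42\rho$. In particular, $h(x)\le2\rho$.

Suppose that $\|x-s\|\le2r(s)$ for some anchor $s$. By (4), $\|x-s\|\ge3\rho/4$. So $r(s)\ge3\rho/8$, and therefore $s\ne s'$. But (2) now gives $8r(s)<2r(s)+1.42\rho$, so $r(s)<\rho/4$. This is a contradiction, and $x$ is a site.

When the search at scale $\rho$ stopped, we had $\min\{b(v),D(v,Y)\}\ge D(v,S)-\rho/4$. By (4), adding $x$ would have lowered the integrand by at least $\rho/2$ for each voter assigned to $x$. Since no move was available, those voters have mass less than $8q$. At most $N$ points $x$ occur, so the total mass is at most $8Nq$.

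Thus (Q2) holds with $K=2^{O(d)}+8N$. ∎

## 5. Proof of Theorem 3

Voters now have positive weights $\mu_v$ summing to 1, and profiles are multisets of positions. Let $a_v(c\mid X)$ be the share of voter $v$ won by an entrant at $c$ against $X$. Set $a_v(c\mid\emptyset)=1$.

The next lemma adapts the rounding step of Jiang, Munagala and Wang [JMW] to split votes.

**Lemma 8.** Let $U$ be a set of voters of weight $M$, and let $k\ge0$ be an integer. There are a multiset $X$ of size $k$ and a set $U'\subseteq U$ of weight at least $3M/4$ such that
$$\sum_{v\in U'}\mu_v\,a_v(c\mid X)\le\frac{4M}{k+1}\qquad\text{for all }c.$$

*Proof.* The case $k=0$ is trivial. Every finite symmetric game has a symmetric mixed equilibrium [Na]. Take one for the game with $k+1$ candidates and electorate $U$, and let $X$ consist of $k$ independent samples from it. Then
$$\mathbb E\sum_{v\in U}\mu_v\,a_v(c\mid X)\le M/(k+1)\qquad\text{for all }c.$$

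The *state* of $v$ is her best indifference class represented in $X$, together with the number of members of $X$ in that class. Order states first by class and then by number. The share $a_v(c\mid X)$ is a nonincreasing function of the state.

Let $\sigma_v$ be the lowest state with $\Pr[\text{state}\le\sigma_v]\ge1/4$. In every state at least $\sigma_v$, the entrant's share of $v$ is at most $4\,\mathbb E\,a_v(c\mid X)$, for every $c$. Such a state occurs with probability at least $3/4$. So some outcome $X$ puts voters of weight at least $3M/4$ in such states. Take these voters as $U'$. ∎

**Proposition 9.** Let $q\in(0,1)$ and $L=\lceil\log_{4/3}(1/q)\rceil$. There is a possibly empty profile $Y$ in which every payoff is at least $q$ and $e(Y)\le(64L^2+1)q$.

*Proof.* Put $\eta=32Lq$. A *block* is a pair $(U,X)$ with $|X|\le4/\eta$ and $\sum_{v\in U}\mu_v\,a_v(c\mid X)\le\eta$ for all $c$. Removing voters from a block leaves a block.

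Apply Lemma 8 with $k=\lfloor4M/\eta\rfloor$. It shows that any voter set of weight $M$ contains the voter set of a block of weight at least $3M/4$, with $|X|\le4M/\eta$.

We measure how well a profile $Y$ replaces $X$ for voter $v$. Put $g_v(Y\mid X)=1$ if $X$ is empty, or if $v$ strictly prefers some member of $Y$ to all of $X$. Otherwise put $g_v(Y\mid X)=\min(1,n_Y/n_X)$. Here $n_X$ and $n_Y$ count the members of $X$ and $Y$ in the best indifference class of $v$ represented in $X$. Three properties hold.

1. The function $g_v$ is nondecreasing in $Y$, and it equals 1 when $Y\supseteq X$.
2. Deleting a member of $Y$ lowers $g_v$ by at most that member's share of $v$. Indeed, a decrease occurs in only two cases. Either she is the only member strictly better than $X$, and her share is 1. Or the decrease is $1/n_X$, where $n_Y\le n_X$ and her share is $1/n_Y$.
3. If $g_v(Y\mid X)>1/2$, then $a_v(c\mid Y)\le2a_v(c\mid X)$ for all $c$.

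A *configuration* consists of a profile $Y$ and a finite sequence of blocks $(U_0,X_0),(U_1,X_1),\dots$ whose voter sets partition the electorate. Empty blocks are allowed. Give each $v\in U_j$ the penalty
$$p_v=j+2L\bigl(1-g_v(Y\mid X_j)\bigr).$$
The cost of the configuration is $\sum_v\mu_vp_v+2Lq|Y|$.

Configurations exist, by repeatedly extracting blocks. A bound on the cost bounds both $|Y|$ and the indices of the nonempty blocks. So only finitely many costs lie below any given bound, and we may fix a configuration of minimum cost.

By property 2, deleting candidate $i$ from $Y$ changes the cost by at most $2L(u_i(Y)-q)$. Hence every payoff is at least $q$.

Let $R_j$ be the weight of $U=\{v:p_v\ge j\}$. We claim that $R_{j+1}\le\frac34R_j$. Take a block $(U',X)$ with $U'\subseteq U$ of weight at least $3R_j/4$ and $|X|\le4R_j/\eta$. Remove the voters of $U'$ from their old blocks. Insert $(U',X)$ at index $j$, raising all old indices at least $j$ by one. Finally, add $X$ to $Y$. The effects are as follows.

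* Voters outside $U$ have indices below $j$, so their penalties do not rise.
* Voters in $U\setminus U'$ have weight at most $R_j/4$, and their penalties rise by at most 1.
* Voters in $U'$ now have penalty exactly $j$. None of these penalties rises, and they fall by at least 1 on a set of weight at least $R_{j+1}-R_j/4$.
* The term $2Lq|Y|$ rises by at most $8LqR_j/\eta=R_j/4$.

By minimality, $0\le R_j/4-(R_{j+1}-R_j/4)+R_j/4$. This proves the claim.

It follows that $R_L\le q$. Every voter with $p_v<L$ lies in one of the first $L$ blocks and has $g_v>1/2$. By property 3, $e(Y)\le2L\eta+q=(64L^2+1)q$. ∎

*Proof of Theorem 3.* Apply Proposition 9 with $q=1/m$, and put $K=64L^2+1=O(\log^2m)$. If $K\ge m$, the trivial $m$-equilibrium suffices. Otherwise $e(Y)<1$, so the size $k=|Y|$ satisfies $1\le k\le m$. We extend $Y$ to $m$ candidates. Adding candidates never increases $e$.

An entrant who joins the richest member of $Y$ receives at least $1/(2k)$. Hence $m/k\le2K$. Replace each member by $\lfloor m/k\rfloor$ or $\lceil m/k\rceil$ copies, for a total of $m$. The number of candidates sharing any voter grows by a factor of at most $2K$, so every payoff is at least $q/(2K)$. Lemma 5 gives $\alpha\le1+2K^2$.

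With strict preferences, let $w_s$ be the total vote of the occupied position $s$. Place $\lfloor mw_s\rfloor$ or $\lceil mw_s\rceil$ candidates there, for a total of $m$. This profile contains $Y$, because all payoffs in $Y$ are at least $1/m$. Every payoff is at least $1/(2m)$. Lemma 5 gives $\alpha\le1+2K$. ∎

## 6. Proof of Theorem 4

We use the logarithmic density that [BP2] uses for its additive lower bound. Let $1\le\alpha<2$, and take $m$ with $(\alpha/2)^{m-7}<1/4$. Put $\gamma=(2-\alpha)/(16m)$. Let $\mu$ have density $\gamma/(v\ln2)$ on $[1,2^{1/\gamma}]$. Every interval $[y/2,y]$ has mass at most $\gamma$.

Suppose an $\alpha$-equilibrium exists. A candidate who joins another receives at least half of the other's payoff. So all payoffs are within a factor 4 of one another, and each is at least $1/(4m)$.

Let $z_1<\dots<z_k$ be the occupied positions, and let $C_i$ be the mass of the cell of $z_i$. No position holds four or more candidates, since one of them could step to the heavier side and take nearly half the cell. Also $z_2>0$, because $C_1>0$.

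For $i\ge3$, the part of the cell to the left of $z_i$ lies in $[z_i/2,z_i]$. If $z_i$ held two or more candidates, a small step to the right would multiply one payoff by a factor approaching at least
$$2(1-\gamma/C_i)\ge2(1-4m\gamma)>\alpha .$$
So each $z_i$ with $i\ge3$ holds exactly one candidate, and $k\ge m-4$.

For $i\ge4$, let the candidate at $z_i$ move just to the right of $z_{i-1}$. In the limit she wins both old cells, except for parts contained in $[z_{i-1}/2,z_{i-1}]$ and, if $i<k$, in $[z_{i+1}/2,z_{i+1}]$. Hence $C_{i-1}+C_i-2\gamma\le\alpha C_i$, and so
$$C_{i-1}\le(\alpha-1+8m\gamma)\,C_i=\tfrac{\alpha}{2}\,C_i .$$
Therefore $C_3\le(\alpha/2)^{m-7}C_k<C_k/4$. This contradicts the factor 4 between payoffs. ∎

## 7. What remains open

Theorem 1 settles the existence of constant-factor pure equilibria in every fixed dimension. The constants have not been optimized. I do not know whether one constant works in all dimensions, or whether the logarithms in Theorem 3 can be removed. The Eaton–Lipsey conjecture concerns exact equilibria and is not decided here.
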